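\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Painlev\'e asymptotics of the defocusing mKdV equation on a kink background via the Marchenko equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xu and Fan used the $\bar\partial$ steepest descent method to obtain a Painlev\'e II asymptotic formula for the defocusing modified Korteweg-de Vries (mKdV) equation with boundary values $\pm1$, in the transition region $|x/t+6|t^{2/3}<C$. We give a short proof of their theorem, under the same hypothesis and with the error improved to $\OO(t^{-2/3})$. The Miura transformation and the Marchenko equation express the solution through a finite linear system, and the estimate follows by differentiating this system once. We also show that the coefficient of $t^{-1/3}$ in their formula always vanishes, and that the Painlev\'e transcendent first appears at order $t^{-2/3}$.
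\end{abstract}

\begin{keyword}
defocusing mKdV equation \sep Miura transformation \sep Marchenko equation \sep Painlev\'e II equation \sep long-time asymptotics

\textit{Mathematics Subject Classification:} 35Q53; 37K15; 35B40; 34M55.
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

We study the long-time behavior, near the ray $x=-6t$, of the solution of
\begin{align}
&q_t-6q^2q_x+q_{xxx}=0,\label{mkdv}\\
&q(x,0)=q_0(x),\qquad q_0-\tanh\in H^{4,4}(\R),\label{data}
\end{align}
with $q_0$ real. Throughout, $q$ is the unique global solution with $q-\tanh\in C([0,\infty);H^4(\R))$; see \cite[Section 3]{BK}.

For decaying data, the Painlev\'e II equation describes the region $x=\OO(t^{1/3})$, both for the Korteweg-de Vries (KdV) equation \cite{AS,DVZ} and for the mKdV equation \cite{DZ,CL}. For the data \eqref{data}, the regions on either side of the ray $x=-6t$ were treated in \cite{XZF,ZXF}. Wang, Xu and Fan \cite{WXF} then showed that, for $|x/t+6|t^{2/3}<C$ and $0<\tau<1/30$,
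\begin{equation}\label{WXF}
q(x,t)=-1+(3t)^{-1/3}u(s)\cos\varphi_0+\OO(t^{-1/3-5\tau}),\qquad s=\frac{x+6t}{(3t)^{1/3}}.
\end{equation}
Here $u$ is a Painlev\'e II transcendent and $\varphi_0=\arg\tilde r(1)$, where $\tilde r$ is a modified reflection coefficient. Their proof, the only one we know, starts from a $2\times2$ Riemann-Hilbert (RH) problem. It removes the poles and a singularity at the origin, opens lenses with $\bar\partial$ extensions, builds two approximate local parametrices, and solves a small-norm RH problem and a $\bar\partial$ problem. Recently, RH methods have also given transition asymptotics, with corrections of order $t^{-2/3}$, for step-like data with two positive boundary values \cite{FWZ}.

In this paper we prove \eqref{WXF} without deforming any contour. The proof rests on three observations.

Firstly, the Miura transformation replaces the matrix spectral problem by a scalar Schr\"odinger equation, for which the phase is exactly cubic. The continuous part of the Marchenko kernel is then the convolution of a fixed integrable function with a rescaled Airy function, and its limit follows from dominated convergence.

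Secondly, $-q$ is the logarithmic derivative of the ground state. So only the finitely many unknowns attached to the eigenvalues are needed. They solve a linear system which tends to a Cauchy system, and whose coefficients have $x$-derivatives of size $t^{-2/3}$. This gives $q=-1+\OO(t^{-2/3})$.

Thirdly, $\tilde r(1)$ is purely imaginary, so the middle term of \eqref{WXF} is identically zero. This is not noted in \cite{WXF}. The estimate just described therefore proves \eqref{WXF} with a smaller error. The same linear system also yields the term that does not vanish:
\begin{equation}\label{refined}
q(x,t)=-1-\tfrac12(3t)^{-2/3}\big(u(s)^2-u'(s)\sin\varphi_0\big)+o(t^{-2/3}).
\end{equation}
The generic and non-generic cases, and both signs of $x+6t$, are treated together.

The tools are classical. The Miura transformation \cite{Miura} was applied to the mKdV equation with non-zero boundary values in \cite{GSS}, and to the stability of the kink in \cite{MV,BK}, where its relation to the ground state is also used. The closest antecedent of our argument is the formal analysis of the KdV similarity region by Ablowitz and Segur \cite{AS}, together with their solution of the Painlev\'e II equation by a Marchenko equation with Airy kernel \cite{AS2}. That equation was studied rigorously by Hastings and McLeod \cite{HM}. Splitting the Marchenko operator into a finite-rank part and a continuous part is the method of Tanaka \cite{Tanaka} and Schuur \cite{Schuur} for KdV soliton asymptotics; see also \cite{EMT}. What we add is the reduction of \eqref{WXF} and \eqref{refined} to one finite system, its estimate in $L^1$, and the evaluation of $\tilde r(1)$.

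Section \ref{sec2} sets up the forward scattering transform and computes $\tilde r(1)$. Section \ref{sec3} derives the Marchenko equation and a reconstruction formula. Section \ref{sec4} contains the long-time analysis and ends with the main result, Theorem \ref{main}. Formula \eqref{refined}, which the main result does not need, is proved in \ref{app}.

\begin{remark}
We take only definitions from \cite{WXF}. The results quoted in the proof of Theorem \ref{main} are the existence of $q$ and of $u$, Kato's persistence theorem, and the direct scattering theory of a fixed Schr\"odinger operator. None of them concerns the limit $t\to\infty$.
\end{remark}

\paragraph{\bf Notations}
\begin{itemize}
\item $L^{p,m}=\{\phi:(1+|x|)^m\phi\in L^p(\R)\}$ and $H^{4,4}=H^4\cap L^{2,4}$. The upper half-plane is $\Cp$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item For functions on $\R_+=(0,\infty)$, $\|\cdot\|_p$ is the $L^p(\R_+)$ norm and $\langle\phi,\chi\rangle=\int_0^\infty\phi\chi$.
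\item $(K_h\phi)(\xi)=\int_0^\infty h(\xi+\eta)\phi(\eta)\dd\eta$ is the Hankel operator with kernel $h$. It is symmetric for $\langle\cdot,\cdot\rangle$, and
\begin{equation}\label{hankel}
\|K_h\phi\|_1\le\|h\|_1\|\phi\|_1,\qquad \|K_h\phi\|_\infty\le\|h\|_\infty\|\phi\|_1.
\end{equation}
\end{itemize}

\section{Forward Scattering Transform}\label{sec2}

\subsection{Jost functions}

Put
\[
y=x+6t,\qquad Q(y,t)=q(x,t),\qquad w=Q^2-Q_y-1.
\]
By Miura's identity, $w\in C([0,\infty);H^3(\R))$ solves the KdV equation
\begin{equation}\label{kdv}
w_t-6ww_y+w_{yyy}=0.
\end{equation}
The associated Schr\"odinger operator factors as
\begin{equation}\label{factor}
L=-\partial_y^2+w=(-\partial_y+Q)(\partial_y+Q)-1.
\end{equation}
Hence its lowest eigenvalue is $-1$, with eigenfunction $\exp(-\int_0^yQ)$.

\begin{lemma}\label{decay}
We have $w_0:=w(\cdot,0)\in L^{1,2}$, and $w(\cdot,t)\in L^1(\R)$ for all $t\ge0$.
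\end{lemma}

\begin{proof}
With $p=q_0-\tanh$ we have $w_0=p^2+2p\tanh-p'-2\sech^2$. On $J=[n,n+1]$, the interpolation inequality $\|p'\|_{L^2(J)}\lesssim\|p\|_{L^2(J)}^{3/4}\|p\|_{H^4(J)}^{1/4}$ gives
\[
(1+|n|)^3\|p'\|_{L^2(J)}\lesssim(1+|n|)^4\|p\|_{L^2(J)}+\|p\|_{H^4(J)}.
\]
Squaring and summing, we get $p'\in L^{2,3}$, so $w_0\in L^{2,3}\subset L^{1,2}$. By Kato's theorem \cite[Theorem 8.1]{Kato}, an $H^2$ solution of \eqref{kdv} that starts in $L^{2,1}$ stays in $L^{2,1}$. Finally, $L^{2,1}\subset L^1(\R)$.
\end{proof}

We recall some facts from \cite[Section 2]{DT}. For an integrable potential and $\lambda\in\overline{\Cp}\setminus\{0\}$, the equation $L\psi=\lambda^2\psi$ has unique solutions $\psi_\pm$, the Jost functions, such that
\[
e^{\mp i\lambda y}(\psi_\pm,\partial_y\psi_\pm)\to(1,\pm i\lambda),\qquad y\to\pm\infty.
\]
Their Volterra equations give $e^{\mp i\lambda y}\psi_\pm=1+\OO(\lambda^{-1})$ as $\lambda\to\infty$ in $\overline{\Cp}$. From now on $\psi_\pm$ are the Jost functions of $w_0$. Since $w_0\in L^{1,2}$, they and their $y$-derivatives are analytic in $\Cp$ and continuous in all of $\overline{\Cp}$.

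\subsection{Scattering data}

The transmission and reflection coefficients of $w_0$ are defined by
\begin{equation}\label{scat}
T(\lambda)\psi_\mp(\lambda)=\psi_\pm(-\lambda)+R_\pm(\lambda)\psi_\pm(\lambda),\qquad\lambda\in\R\setminus\{0\}.
\end{equation}
The next lemma holds for every real potential in $L^{1,2}$. It is classical \cite{DT}, \cite[Section 3.5]{Mar}; for the integrability of $F_0$ on the whole line see \cite[Theorem 2.1]{EKMT}.

\begin{lemma}\label{classical}
The scattering data have the following properties.
\begin{itemize}
\item On $\R$, $|T|^2+|R_\pm|^2=1$, $\ T\overline{R_-}+\overline TR_+=0$, and $R_\pm=\OO(\lambda^{-1})$ at infinity.
\item There are finitely many eigenvalues $-\kappa_j^2$, with $\kappa_0>\dots>\kappa_N>0$. The function $T$ is meromorphic in $\Cp$, continuous up to $\R$, and equal to $1+\OO(\lambda^{-1})$ at infinity. Its poles are the points $i\kappa_j$. They are simple, and
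\begin{equation}\label{res}
\Big(\Res_{i\kappa_j}T\Big)\psi_-(i\kappa_j)=ic_j\psi_+(i\kappa_j),\qquad c_j>0.
\end{equation}
\item With $\beta(\lambda)=\prod_{j=0}^N\frac{\lambda-i\kappa_j}{\lambda+i\kappa_j}$, we have
\begin{equation}\label{trace}
\beta(\lambda)T(\lambda)=\exp\Big(\frac1{2\pi i}\int_\R\frac{\log|T(\ell)|^2}{\ell-\lambda}\dd\ell\Big),\qquad\lambda\in\Cp.
\end{equation}
\item $R_+(\lambda)=\int_\R F_0(\eta)e^{-2i\lambda\eta}\dd\eta$ for a real function $F_0\in L^1(\R)$, and
\[
\Big|F_0(\eta)+2\sum_jc_je^{-2\kappa_j\eta}\Big|\lesssim\int_\eta^\infty|w_0|,\qquad\eta\ge0.
\]
\end{itemize}
\end{lemma}

In our case $\kappa_0=1$, by \eqref{factor}. The lemma also gives
\begin{equation}\label{F0}
\rho:=R_+(0)=\int_\R F_0\in[-1,1],\qquad\int_\R\big(1+\max(\eta,0)\big)|F_0(\eta)|\dd\eta<\infty.
\end{equation}

Next we recall how $\tilde r$ is defined in \cite{WXF}. For $z\in\R\setminus\{0,\pm1\}$ let $k=\frac12(z+z^{-1})$ and $\lambda=\lambda(z)=\frac12(z-z^{-1})$. Let $\Phi_\pm$ be the matrix solutions of
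\begin{equation}\label{dirac}
\Phi_x=(ik\sigma_3+q_0\sigma_1)\Phi,\qquad\Phi_\pm\sim(I\mp z^{-1}\sigma_2)e^{i\lambda x\sigma_3}\quad(x\to\pm\infty).
\end{equation}
Their columns are related by $\Phi_{+,1}=a\Phi_{-,1}+b\Phi_{-,2}$, and the reflection coefficient is $r=b/a$. Then
\begin{equation}\label{rtilde}
\tilde r(z)=\frac{\overline{r(z)}\,\delta_+(z)^{-2}}{1-|r(z)|^2},\qquad
\delta(z)=\exp\Big(-\frac1{2\pi i}\int_\R\frac{\log(1-|r(\zeta)|^2)}{\zeta-z}\dd\zeta\Big),
\end{equation}
where $\delta_+$ is the boundary value from $\Cp$, and $\tilde r(1)$ is the limit as $z\to1$. In the generic case $|r(1)|=1$, the function $\tilde r$ is written in \cite{WXF} near $z=1$ in the form $(\bar b/a)(a/\delta_+)^2$. This equals \eqref{rtilde}, because $|a|^2(1-|r|^2)=1$.

\begin{lemma}\label{imag}
We have $\tilde r(1)=i\rho$.
\end{lemma}

\begin{proof}
A column $(\phi_1,\phi_2)^{\mathrm T}$ solving the equation in \eqref{dirac} satisfies
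\[
(\partial_x\pm q_0)(\phi_1\mp\phi_2)=ik(\phi_1\pm\phi_2).
\]
By \eqref{factor} and $k^2-1=\lambda^2$, the difference $\phi_1-\phi_2$ solves $L\psi=\lambda^2\psi$. Comparing asymptotics, we see that for $\Phi_{+,1}$, $\Phi_{-,1}$, $\Phi_{-,2}$ this difference is
\[
(1+i/z)\psi_+(\lambda),\qquad(1-i/z)\psi_-(-\lambda),\qquad-(1+i/z)\psi_-(\lambda),
\]
respectively. Hence \eqref{scat} gives
\[
r(z)=-\frac{z-i}{z+i}R_-(\lambda),\qquad1-|r(z)|^2=|T(\lambda)|^2.
\]
The map $\zeta\mapsto\ell=\lambda(\zeta)$ is an increasing bijection of each half-line onto $\R$. For $z\in\Cp$, the two preimages $\zeta_\pm$ of $\ell$ satisfy $(\zeta_+-z)(\zeta_--z)=2z(\lambda(z)-\ell)$, so that
\[
\frac{\mathrm d\zeta_+}{\zeta_+-z}+\frac{\mathrm d\zeta_-}{\zeta_--z}=\frac{\mathrm d\ell}{\ell-\lambda(z)}.
\]
By \eqref{trace}, this shows that $\delta(z)^{-1}=\beta(\lambda)T(\lambda)$. For real $z$ we obtain
\[
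\tilde r(z)=-\frac{z+i}{z-i}\,\beta^2\,\frac{\overline{R_-}\,T}{\overline T}=\frac{z+i}{z-i}\,\beta(\lambda)^2R_+(\lambda).
\]
Let $z\to1$. Then $\lambda\to0$, and $\beta(0)^2=1$.
\end{proof}

\subsection{Time evolution of the scattering data}

The evolution law is that of \cite{GGKM}. We include a proof because we have not shown that $w(\cdot,t)$ has a finite first moment, which the usual treatment of $\lambda=0$ requires.

\begin{lemma}\label{evol}
The functions $\psi_\pm$ extend to $t\ge0$ so that $e^{\mp4i\lambda^3t}\psi_\pm$ are the Jost functions of $w(\cdot,t)$ for $\lambda\ne0$. For each $(y,t)$ they are analytic in $\Cp$, continuous in $\overline{\Cp}$, and satisfy \eqref{scat} and \eqref{res} with the same $T$, $R_\pm$ and $c_j$.
\end{lemma}

\begin{proof}
Equation \eqref{kdv} says that $U_t-V_y+[U,V]=0$, where
\[
U=\begin{pmatrix}0&1\\w-\lambda^2&0\end{pmatrix},\qquad
V=(2w+4\lambda^2)U+\begin{pmatrix}-w_y&0\\-w_{yy}&w_y\end{pmatrix}.
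\]
For each $y$, solve the linear equation $\partial_t\Psi_\pm=V\Psi_\pm$ with initial value $(\psi_\pm,\partial_y\psi_\pm)^{\mathrm T}$, and let $\psi_\pm$ be the first component. As $V$ is a polynomial in $\lambda^2$, this preserves analyticity, continuity, and the linear relations \eqref{scat} and \eqref{res}.

Since $V$ is continuous in $t$ with values in $H^1_{\rm loc}$, we may differentiate in $y$. The vector $Z=\partial_y\Psi_\pm-U\Psi_\pm$ satisfies $Z_t=VZ$ and vanishes at $t=0$. Thus $Z=0$, and $L\psi_\pm=\lambda^2\psi_\pm$ for all $t$.

Finally, $w,w_y,w_{yy}\to0$ as $|y|\to\infty$, locally uniformly in $t$, because $w\in C([0,\infty);H^3)$. The limit of $V$ has the eigenvectors $(1,\pm i\lambda)^{\mathrm T}$, with eigenvalues $\pm4i\lambda^3$. Hence $e^{\mp i\lambda y}\Psi_\pm\to e^{\pm4i\lambda^3t}(1,\pm i\lambda)^{\mathrm T}$ as $y\to\pm\infty$.
\end{proof}

\section{Inverse Scattering and the Marchenko Equation}\label{sec3}

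For $t>0$ put $\eps=(3t)^{-1/3}$ and $\theta=\lambda y+4\lambda^3t$. The Fourier integral of the Airy function reads $\frac1\pi\int_\R e^{2i\theta}\dd\lambda=\eps\Ai(\eps y)$. Since $F_0\in L^1\cap L^2$, the convolution theorem gives
\begin{equation}\label{F}
F(y,t):=\frac1\pi\int_\R R_+(\lambda)e^{2i\theta}\dd\lambda=\eps\int_\R\Ai(\eps y-\eps\eta)F_0(\eta)\dd\eta,
\end{equation}
where the first integral is an $L^2$ Fourier transform. For $\xi>0$ and $j=0,\dots,N$ define
\[
f(\xi)=F(y+\xi,t),\qquad e_j(\xi)=e^{-2\kappa_j\xi},\qquad d_j=\frac{e^{2\kappa_jy-8\kappa_j^3t}}{2c_j}.
\]

\begin{proposition}\label{march}
For each $y\in\R$ and $t>0$ there are $B\in L^2(\R_+)$ and numbers $\alpha_0,\dots,\alpha_N$ such that
\begin{equation}\label{GLM}
(I+K_f)B+f+\sum_{l=0}^N\alpha_le_l=0,\qquad d_j\alpha_j=1+\langle B,e_j\rangle\quad(0\le j\le N).
\end{equation}
Moreover $\alpha_0\neq0$, and $q$ is given by the reconstruction formula
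\begin{equation}\label{rec}
q(x,t)=-1-\frac{\partial_y\alpha_0}{\alpha_0}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m_\pm=e^{\mp i\theta}\psi_\pm$ and $\alpha_j=m_+(i\kappa_j)/d_j$. By Lemmas \ref{decay} and \ref{evol}, the functions $m_\pm$ are analytic in $\Cp$, continuous in $\overline{\Cp}$, and equal to $1+\OO(\lambda^{-1})$ at infinity. Relations \eqref{scat} and \eqref{res} become
\begin{equation}\label{jump}
Tm_--1=\big(m_+(-\lambda)-1\big)+R_+e^{2i\theta}m_+,\qquad\Res_{i\kappa_j}Tm_-=\frac i2\alpha_j.
\end{equation}
By the Paley-Wiener theorem, $m_+=1+\int_0^\infty B(\xi)e^{2i\lambda\xi}\dd\xi$ with $B\in L^2(\R_+)$. Setting $\lambda=i\kappa_j$ gives the second equation of \eqref{GLM}.

Now apply $\frac1\pi\int_\R(\,\cdot\,)e^{2i\lambda\xi}\dd\lambda$, for $\xi>0$, to the first identity in \eqref{jump}. The right side gives $B+f+K_fB$. The left side is $\sum_l\frac{i\alpha_l/2}{\lambda-i\kappa_l}$ plus a function in the Hardy space of $\Cp$, so it gives $-\sum_l\alpha_le_l$. This proves \eqref{GLM}.

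Both $\psi_+(i)$ and $\exp(-\int_0^yQ)$ solve $L\psi=-\psi$, and they tend to zero with their derivatives as $y\to+\infty$. Hence they are proportional. Since $\kappa_0=1$, we have $\alpha_0=2c_0e^{4t-y}\psi_+(i)$. So $\alpha_0\neq0$ and $\partial_y\alpha_0=-(1+Q)\alpha_0$.
\end{proof}

\section{Long-time Analysis in the Transition Region}\label{sec4}

Put $s=\eps y$. The region $|x/t+6|t^{2/3}<C$ is contained in $|s|<C$. All estimates and limits below are uniform for $|s|<C$ as $t\to+\infty$, with constants that depend only on $q_0$ and $C$.

\subsection{Contribution from the continuous spectrum}

Let $h_s(\xi)=\rho\Ai(s+\xi)$. The following lemma is the $L^1$ form of a known fact about the Airy operator (see \cite{HM}). It includes the generic case $|\rho|=1$.

\begin{lemma}\label{airy}
For every $s\in\R$, the operators $I\pm K_{h_s}$ are invertible on $L^1(\R_+)$.
\end{lemma}

\begin{proof}
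Finite sums of decaying exponentials are dense in $L^1(\R_+)$, and their Hankel operators have finite rank. So $K_{h_s}$ is compact by \eqref{hankel}, and it suffices to prove injectivity.

Suppose $\phi\pm K_{h_s}\phi=0$ with $\phi\in L^1$. Then $\phi$ is bounded, so $\phi\in L^2$. The function
\[
\chi(\xi)=\int_0^\infty\Ai(s+\xi+\eta)\phi(\eta)\dd\eta
\]
is entire, and $\phi=\mp\rho\chi$ on $\R_+$. As the Fourier transform of $\Ai$ has modulus one,
\[
\|\chi\|_{L^2(\R)}=\|\phi\|_2\le\|\chi\|_{L^2(\R_+)}.
\]
Thus $\chi$ vanishes on the negative axis. Hence $\chi=0$ and $\phi=0$.
\end{proof}

\begin{proposition}\label{cont}
For large $t$, the operator $I+K_f$ is invertible on $L^1(\R_+)$, and
\begin{equation}\label{bounds}
\|f\|_1+\|(I+K_f)^{-1}\|_{L^1\to L^1}\lesssim1,\qquad\|f\|_\infty\lesssim\eps,\qquad\|f'\|_\infty\lesssim\eps^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{F}, $F(y,t)=\eps A_\eps(\eps y)$, where $A_\eps=\int_\R\Ai(\cdot-\eps\eta)F_0(\eta)\dd\eta$. For $C^1$ functions on $[-C,\infty)$ let
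\[
\|\phi\|_X=\int_{-C}^\infty|\phi|+\sup|\phi|+\sup|\phi'|.
\]
The function $\Ai$ is bounded, it decays rapidly with its derivatives at $+\infty$, and $|\Ai'(\xi)|\lesssim(1+|\xi|)^{1/4}$. So $\eta\mapsto\Ai(\cdot-\eta)$ is continuous for this norm, and $\|\Ai(\cdot-\eta)\|_X\lesssim1+\max(\eta,0)$. By \eqref{F0} and dominated convergence,
\begin{equation}\label{conv}
\|A_\eps-\rho\Ai\|_X\le\int_\R\|\Ai(\cdot-\eps\eta)-\Ai\|_X\,|F_0(\eta)|\dd\eta\longrightarrow0.
\end{equation}
Since $f(\xi)=\eps A_\eps(s+\eps\xi)$, the three bounds on $f$ follow.

The dilation $(D\phi)(\xi)=\eps^{-1}\phi(\xi/\eps)$ is an isometry of $L^1(\R_+)$, and
\[
DK_fD^{-1}=K_{Df},\qquad Df=A_\eps(s+\cdot).
\]
By \eqref{hankel} and \eqref{conv}, $K_{Df}-K_{h_s}\to0$ in operator norm. By Lemma \ref{airy} and continuity in $s$, the inverse of $I+K_{h_s}$ is uniformly bounded for $|s|\le C$. A Neumann series completes the proof.
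\end{proof}

\subsection{Contribution from the discrete spectrum}

\begin{proposition}\label{disc}
We have $q(x,t)=-1+\OO(\eps^2)$.
\end{proposition}

\begin{proof}
{\bf Step 1: A finite linear system.} Put
\[
g_j=(I+K_f)^{-1}e_j,\qquad g=(I+K_f)^{-1}f.
\]
By \eqref{bounds}, $\|g_j\|_1+\|g\|_1\lesssim1$. Also $g_j=e_j-K_fg_j$ is bounded, so $g_j\in L^2$. Pair the first equation of \eqref{GLM} with $g_j$, and use
\[
\langle g_j,(I+K_f)B\rangle=\langle e_j,B\rangle=d_j\alpha_j-1.
\]
We find that $\alpha=(\alpha_0,\dots,\alpha_N)^{\mathrm T}$ solves
\begin{equation}\label{system}
G\alpha=v,\qquad G_{jl}=d_j\delta_{jl}+\langle g_j,e_l\rangle,\qquad v_j=1-\langle g_j,f\rangle.
\end{equation}

{\bf Step 2: Its limit.} The numbers $d_j$ are exponentially small in $t$, because $y=\OO(t^{1/3})$. From $g_j=e_j-K_fg_j$, \eqref{hankel} and $\|f\|_\infty\lesssim\eps$, we get
\[
G=G^\infty+\OO(\eps),\qquad v_j=1+\OO(\eps),\qquad G^\infty_{jl}:=\langle e_j,e_l\rangle=\frac1{2(\kappa_j+\kappa_l)}.
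\]
The Gram matrix $G^\infty$ is invertible. Define $\alpha^\infty$ by the partial fraction expansion
\[
\prod_{l=0}^N\frac{\kappa-\kappa_l}{\kappa+\kappa_l}=1-\sum_{l=0}^N\frac{\alpha_l^\infty}{2(\kappa+\kappa_l)}.
\]
The left side has a pole at $-\kappa_0$, so $\alpha_0^\infty\neq0$. Setting $\kappa=\kappa_j$ shows that $G^\infty\alpha^\infty=(1,\dots,1)^{\mathrm T}$. Hence $G^{-1}=\OO(1)$ and $\alpha=\alpha^\infty+\OO(\eps)$.

{\bf Step 3: Its derivative.} Fix $t$, and let $\Delta$ denote the increment from $y$ to a nearby point $y_1$. The resolvent identity gives
\begin{align*}
\Delta\langle g_j,e_l\rangle&=-\langle g_j(y_1),K_{\Delta f}\,g_l(y)\rangle,\\
\Delta\langle g_j,f\rangle&=\langle g_j(y_1),\Delta f-K_{\Delta f}\,g(y)\rangle.
\end{align*}
As $y_1\to y$ we have $\Delta f\to0$ in $L^1$, so $g_j(y_1)\to g_j(y)$ in $L^1$. Also $\Delta f/\Delta y\to f'$ pointwise and boundedly. Therefore
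\begin{equation}\label{deriv}
\partial_yG_{jl}=2\kappa_jd_j\delta_{jl}-\langle g_j,K_{f'}g_l\rangle,\qquad
\partial_yv_j=-\langle g_j,f'-K_{f'}g\rangle.
\end{equation}
Both are $\OO(\eps^2)$, by \eqref{hankel} and $\|f'\|_\infty\lesssim\eps^2$. Thus
\begin{equation}\label{dalpha}
\partial_y\alpha=G^{-1}\big(\partial_yv-(\partial_yG)\alpha\big)=\OO(\eps^2).
\end{equation}
Since $\alpha_0\to\alpha_0^\infty\ne0$, the claim follows from \eqref{rec}.
\end{proof}

\subsection{Painlev\'e asymptotics}

By \cite{HM}, for each $\gamma\in[-1,1]$ the Painlev\'e II equation
\begin{equation}\label{PII}
u''=2u^3+su
\end{equation}
has a unique solution with $u(s)/\Ai(s)\to\gamma$ as $s\to+\infty$, and this solution is smooth on $\R$. We can now prove the main theorem of \cite{WXF}.

\begin{theorem}\label{main}
Let $q$ solve \eqref{mkdv}-\eqref{data}, and let $\tilde r$ be the modified reflection coefficient \eqref{rtilde}. Put
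\[
s=\frac13(3t)^{2/3}\Big(\frac xt+6\Big),\qquad\varphi_0=\arg\tilde r(1),
\]
with $\varphi_0$ arbitrary if $\tilde r(1)=0$. Let $u$ be the solution of \eqref{PII} with $u(s)\sim-|\tilde r(1)|\Ai(s)$ as $s\to+\infty$. Then for every $C>0$, uniformly in the region $|x/t+6|t^{2/3}<C$,
\begin{equation}\label{final}
q(x,t)=-1+(3t)^{-1/3}u(s)\cos\varphi_0+\OO(t^{-2/3}),\qquad t\to+\infty.
\end{equation}
In particular, \eqref{WXF} holds for every $0<\tau<1/30$. Moreover, $u(s)\cos\varphi_0\equiv0$.
\end{theorem}

\begin{proof}
By Lemma \ref{imag} and \eqref{F0}, $\tilde r(1)=i\rho$ with $\rho\in[-1,1]$, so $u$ exists. If $\rho\neq0$ then $\cos\varphi_0=0$, and if $\rho=0$ then $u=0$. Hence \eqref{final} is Proposition \ref{disc}. It implies \eqref{WXF} because $\frac13+5\tau<\frac12$.
\end{proof}

The error term in \eqref{final} can itself be identified.

\begin{theorem}\label{next}
In the setting of Theorem \ref{main}, formula \eqref{refined} holds uniformly in the same region. If $\tilde r(1)\ne0$, in particular in the generic case, the exponent $2/3$ in \eqref{final} cannot be improved.
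\end{theorem}

\appendix

\section{The Painlev\'e II Term}\label{app}

We prove Theorem \ref{next} by passing to the limit in \eqref{deriv}. We quote one more result, due to Tracy and Widom \cite[Section 1]{TW}; see also \cite{AS2,HM}. The operator $K_{h_s}^2$ is $\rho^2$ times the Airy kernel operator on $(s,\infty)$, translated to $\R_+$. Let
\[
\chi_s=(I-K_{h_s}^2)^{-1}h_s,\qquad u_\rho(s)=\chi_s(0).
\]
Then $u_\rho$ is the solution of \eqref{PII} with $u_\rho\sim\rho\Ai$ at $+\infty$, and
\[
\frac{\mathrm d}{\mathrm ds}\langle h_s,\chi_s\rangle=-u_\rho(s)^2.
\]
(This is stated there for $\rho\ge0$; both $h_s$ and $\chi_s$ are odd in $\rho$.)

\begin{proof}[Proof of Theorem \ref{next}]
Let $\phi_s=(I+K_{h_s})^{-1}h_s=\chi_s-K_{h_s}\chi_s$. Evaluating at $\xi=0$ gives
\[
h_s(0)-\langle h_s,(I+K_{h_s})^{-1}h_s\rangle=\phi_s(0)=u_\rho(s)-\langle h_s,\chi_s\rangle.
\]
Differentiating both ends in $s$, we obtain
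\[
P(s):=h_s'(0)-2\langle h_s',\phi_s\rangle+\langle\phi_s,K_{h_s'}\phi_s\rangle=u_\rho'(s)+u_\rho(s)^2.
\]

By \eqref{conv}, $\|Df-h_s\|_1\to0$ and $\|(Df)'-h_s'\|_\infty\to0$. The functions $\mu_j=2\kappa_jDe_j$ are probability densities that concentrate at $\xi=0$, so $\|K_{Df}\mu_j-h_s\|_1\to0$. Consequently, in $L^1(\R_+)$,
\begin{align*}
Dg&=(I+K_{Df})^{-1}Df=\phi_s+o(1),\\
2\kappa_jDg_j&=\mu_j-(I+K_{Df})^{-1}K_{Df}\mu_j=\mu_j-\phi_s+o(1).
\end{align*}
A change of variables gives $\langle\phi,f'\rangle=\eps^2\langle D\phi,(Df)'\rangle$ and $\langle\phi,K_{f'}\chi\rangle=\eps^2\langle D\phi,K_{(Df)'}D\chi\rangle$. As $h_s'$ is bounded and Lipschitz, \eqref{deriv} becomes
\[
\partial_yG_{jl}=-\frac{\eps^2P}{4\kappa_j\kappa_l}+o(\eps^2),\qquad\partial_yv_j=-\frac{\eps^2P}{2\kappa_j}+o(\eps^2).
\]
Now use $\sum_lG^\infty_{jl}\alpha_l^\infty=1$ and the identity $\frac1{2\kappa_j}\big(\frac1{2\kappa_l}-G^\infty_{jl}\big)=\frac1{2\kappa_l}G^\infty_{jl}$. They give
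\begin{align*}
\big(\partial_yv-(\partial_yG)\alpha\big)_j
&=\frac{\eps^2P}{2\kappa_j}\Big(\sum_l\frac{\alpha_l^\infty}{2\kappa_l}-1\Big)+o(\eps^2)\\
&=\eps^2P\sum_lG^\infty_{jl}\frac{\alpha_l^\infty}{2\kappa_l}+o(\eps^2).
\end{align*}
By \eqref{dalpha}, $\partial_y\alpha_l=\eps^2P\alpha_l^\infty/(2\kappa_l)+o(\eps^2)$. Since $\kappa_0=1$, formula \eqref{rec} yields
\[
q(x,t)=-1-\tfrac12\eps^2P(s)+o(\eps^2).
\]
This is \eqref{refined}, because $u_\rho=-u\sin\varphi_0$ and $u_\rho^2=u^2$ by Lemma \ref{imag}.

Finally, let $\rho\ne0$. If the analytic function $P$ vanished on an interval, then $u_\rho'=-u_\rho^2$ on $\R$. This is incompatible with $u_\rho\sim\rho\Ai$, so the exponent $2/3$ is sharp.
\end{proof}

\end{document}
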